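\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathcal P}}
\def\h{{\mathfrak h}}
\def\g{{\mathfrak g}}
\def\a{{\mathfrak a}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\s{{\mathfrak s}}
\def\one{{\bf 1}}
\def\ad{\mathrm{ad}\,}

\begin{document}

\begin{center}
{\LARGE\bf On the classification of real Hamiltonian forms\\[6pt]
and differential reductions\\[6pt] of affine Toda field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study all reductions of the complexified affine Toda field theories, twisted or not. Every
pointwise reduction is shown to be a generalized folding of the extended Dynkin diagram or a real
Hamiltonian form of a folded theory. We list the foldings, classify the real Hamiltonian forms and
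determine when the two operations commute. We then prove that algebraic differential constraints
of arbitrary order produce no further principal symbols. In particular, ${\bf A}_1^{(1)}$,
${\bf A}_{p-1}^{(2)}$ ($p$ an odd prime), ${\bf D}_4^{(3)}$ and ${\bf E}_8^{(1)}$ are exactly the
types for which every nontrivial such constraint leaves only a finite-dimensional family of
solutions.
\end{abstract}

\section{Introduction}

Each affine Kac--Moody algebra defines an integrable affine Toda field theory (ATFT) in $1+1$
dimensions \cite{MOP,DS}. Its admissible roots $\alpha_0,\dots,\alpha_r$ span a Euclidean space
${\mathbb E}$ of dimension $r\ge1$ and satisfy a single relation $\sum_j n_j\alpha_j=0$, with
coprime positive integers $n_j$. The Lagrangian density is
\[
{\cal L}=\tfrac12(\partial_{x_0}q,\partial_{x_0}q)-\tfrac12(\partial_{x_1}q,\partial_{x_1}q)
-\sum_{j=0}^r n_j(y_j-1),\qquad y_j=e^{-(\alpha_j,q)} .
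\]
In the variables $x=\frac12(x_0+x_1)$, $t=\frac12(x_0-x_1)$ it leads to
\begin{equation}\label{eq:ATFT}
\frac{\partial^2q}{\partial x\,\partial t}=f(q),\qquad f(q)=\sum_{j=0}^r n_jy_j\alpha_j .
\end{equation}

Two ways of reducing (\ref{eq:ATFT}) are known. The first is folding by symmetries of the extended
Dynkin diagram \cite{OT}, to which non-canonical foldings were added in \cite{Sas,KS}. The second
is to complexify the field and impose a reality condition twisted by a diagram involution
\cite{Ev,EM}. This gives real Hamiltonian forms (RHF) in the sense of \cite{GKMV,GG05,GGS}. Real
forms with signs are known for the Toda chain \cite{KY} and for the elliptic equations
\cite{CT,McI}. Gerdjikov and Grahovski \cite{GG} showed that the two operations are compatible for
${\bf D}_{r+1}^{(1)}\to{\bf B}_r^{(1)}$ and ${\bf D}_4^{(1)}\to{\bf G}_2^{(1)}$. They conjectured
the same for more general automorphisms, and posed the classification of all RHF as an open problem.

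Here we prove that these constructions are exhaustive. Propositions \ref{p1}--\ref{p3} classify all
pointwise reductions and settle both questions of \cite{GG}. The foldings that occur are those of
\cite{OT,Sas,KS} and their compositions; what is new about them is the proof that there are no
others. Our main result is Proposition \ref{p4}. It concerns algebraic differential constraints of
any order, which may involve the conjugate field and have variable coefficients. Along each
light-cone direction, such a constraint has the principal symbol of a folding or of an RHF of a
folding. I know of no earlier result of this kind for ATFT.

Section 2 fixes the notation and recalls two facts on loop algebras. Section 3 finds the pointwise
reductions. Section 4 lists the foldings and compares them with the RHF. Differential constraints
are treated in Section 5.

\section{Preliminaries}

Let $\Pi=\{0,\dots,r\}$ be the set of nodes of the diagram, $\Gamma$ its automorphism group and
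$h=\sum n_j$. Put $\h={\mathbb E}\otimes\C$, with the bilinear scalar product. We identify $w\in\h$
with the function $j\mapsto w_j=(\alpha_j,w)$. Thus $\h$ consists of the functions on $\Pi$ with
$\sum n_jw_j=0$. The map $q\mapsto y$ is a covering of the torus
$\T=\{y\in(\C^*)^\Pi:\prod y_j^{n_j}=1\}$.

For a partition $\P$ of $\Pi$ into $m+1$ classes, let $\h_\P\subset\h$ and $\T_\P\subset\T$ consist
of the functions constant on classes. Then $\dim\h_\P=m$. For a class $C$ put
\[
N_C=\sum_{j\in C}n_j,\qquad \beta_C=\frac1{N_C}\sum_{j\in C}n_j\alpha_j ,
\]
as in \cite{KS}. The only relation among the $\beta_C$ is $\sum N_C\beta_C=0$, and
$(\beta_C,w)=w(C)$ for $w\in\h_\P$. We call $\P$ a \emph{folding} if all $\beta_C$ lie in $\h_\P$.
This is a weighted equitable partition, a notion familiar from the synchronization of networks
\cite{NSS}. The orbits of any subgroup of $\Gamma$ form a folding. The discrete partition and the
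one-class partition are the \emph{trivial} foldings.

\begin{remark}\label{r1}\rm
For a folding with $m\ge1$, the $\beta_C$ are the admissible roots of an affine diagram $\Pi/\P$.
Indeed, $(\beta_C,\beta_D)=(\alpha_i,\beta_C)$ for $i\in D$, and this is non-positive if $D\ne C$.
The vector $2\beta_C/(\beta_C,\beta_C)$ lies in the span of the $\alpha_j$, $j\in C$, and has
product $2$ with each of them. So it is the sum of the positive coroots of the finite root system
with base $C$, and its product with every $\alpha_i$ is an integer. We obtain an indecomposable
generalized Cartan matrix with a positive null vector, which is affine \cite[Ch.~4]{Kac}. The
foldings of $\Pi/\P$ are the foldings of $\Pi$ coarser than $\P$.
\end{remark}

Let $\g=\bigoplus_{n\in\Z}\g_n$ be the loop algebra of the diagram in the principal grading, and
$\n=\bigoplus_{n>0}\g_n$. Here $\g_0=\h$, and $\g_1$, $\g_{-1}$ have bases $e_j$, $f_j$ with
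$[w,e_j]=w_je_j$ and $[e_i,f_j]=\delta_{ij}\alpha_j$. The invariant form gives
$(e_i,f_j)=\delta_{ij}$. Section 5 uses two known facts.

\smallskip
\noindent{\bf (A)} \cite[Ch.~14]{Kac}. Let $I=\sum c_je_j$, with nonzero $c_j$ in any extension of
$\C$, and let $\Delta=\ad I$. Then $\g=\a\oplus\m$, where $\a=\ker\Delta$ and
$\m=\mathrm{im}\,\Delta$. Moreover $\a_0=0$ and $\Delta:\m_n\to\m_{n+1}$ is bijective, so that
$\m_n=\Delta^n\h$ for all $n\in\Z$. For type ${\bf X}_\ell^{(\nu)}$, multiplication by a power of
the loop variable is a bijection $R$ of degree $\nu h$ with $[RX,Y]=R[X,Y]$. The space $\a$ has
dimension $\ell$ in each period $\nu h$. Since $\ell\le\nu r$ and $h>r$,
\begin{equation}\label{eq:delta}
\dim(\a_1\oplus\dots\oplus\a_n)=\delta n+O(1),\qquad \delta=\ell/(\nu h)<1 .
\end{equation}

\noindent{\bf (B)} \cite[Proposition 1, Theorem 2]{FF}; see also \cite{LSS}. Let ${\cal B}$ be the
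polynomial ring in the components of $\h$-valued variables $v_1,v_2,\dots$. The variable $v_s$
stands for $\partial_x^sq$ and has weight $s$. Define derivations of ${\cal B}$ by
$Q_jv_s=\alpha_j\,y_j^{-1}\partial_x^{s-1}y_j$. Then $e_j\mapsto Q_j$ extends to an action
$X\mapsto Q_X$ of $\n$, which makes the space of the $v_s$ a homogeneous space. In particular, for
$X\in\g_n$ the derivation $Q_X$ lowers the weight by $n$, and $X\mapsto Q_Xv_n$ maps $\g_n$ onto
$\h$.

\section{Pointwise reductions of the complexified ATFT}

Let $q$ and $p=\partial_{x_0}q$ take values in $\h$. A connected real-analytic submanifold
${\cal Z}\subset\h\times\h$ is a \emph{pointwise reduction} if every solution whose analytic Cauchy
data $(q,p)$ take values in ${\cal Z}$ stays in ${\cal Z}$ for small $x_0$.

For any analytic curve $(q(x_1),p(x_1))$ in ${\cal Z}$, the vector $(p,q''+f(q))$ is then tangent
to ${\cal Z}$. A change of parameter replaces $q''$ by $\mu^2q''+\mu'q'$ with arbitrary $\mu,\mu'$.
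Hence $(p,f(q))$, $(0,q')$ and $(0,q'')$ are all tangent. Near a generic point, the projection
$(q,p)\mapsto q$ maps ${\cal Z}$ onto a submanifold ${\cal S}$. The first vector shows that
${\cal Z}\subset T{\cal S}$, the second that ${\cal Z}$ is open in $T{\cal S}$, and the third that
${\cal S}$ is flat. By analyticity, ${\cal Z}$ is open in $(q_0+V)\times V$ for a real subspace
$V\subset\h$ with
\begin{equation}\label{eq:inv}
f(q_0+V)\subset V .
\end{equation}
Conversely, (\ref{eq:inv}) makes $(q_0+V)\times V$ a reduction. We now solve (\ref{eq:inv}).

Suppose first that $V$ is a complex subspace. Put $i$ and $j$ in one class of $\P$ when $w_i=w_j$
for all $w\in V$. Then $V\subset\h_\P$. Distinct exponentials are linearly independent, so $V$
contains the $m+1$ vectors $\sum_{j\in C}n_jy_j(q_0)\alpha_j$. As $\dim V\le m$, these are
dependent. The only relation among the roots is $\sum n_j\alpha_j=0$, so $y_j(q_0)$ must be constant
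on each class. Thus $V$ contains all $\beta_C$. It follows that $V=\h_\P$, that $\P$ is a folding
and that $y(q_0)\in\T_\P$.

Now let $V$ be arbitrary. By analytic continuation, $V+iV$ satisfies (\ref{eq:inv}). So
$V+iV=\h_\P$ for a folding $\P$, and $f=\sum N_Cy_C\beta_C$ on $q_0+\h_\P$. Let $V_0=V\cap iV$.
Differentiating (\ref{eq:inv}) along $w\in V_0$ and along $iw$ gives
$\sum N_Cy_C(\beta_C,w)\beta_C\in V_0$. This holds on $q_0+V$ and hence on $q_0+\h_\P$. Therefore
$(\beta_C,w)\beta_C\in V_0$ for each $C$. Since $\Pi/\P$ is connected, either $V_0=\h_\P$, which is
the complex case, or $V_0=0$.

In the second case $q_0+V$ is the fixed set of an antiholomorphic affine involution $\theta$ of
$q_0+\h_\P$, with linear part $\theta_0$. The identity $f\circ\theta=\theta_0f$ holds on the fixed
set and hence everywhere. Comparing exponentials, we find a permutation $\sigma$ of the classes and
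constants $\kappa_C\neq0$ with
\[
y_{\sigma C}(\theta q)=\kappa_C\overline{y_C(q)},\qquad
N_C\,\theta_0\beta_C=\kappa_CN_{\sigma C}\,\beta_{\sigma C}.
\]
The first relation gives $(\beta_{\sigma C},\theta_0w)=\overline{(\beta_C,w)}$. Hence $\sigma^2=1$
and $\sum N_C\beta_{\sigma C}=0$, so that $N_{\sigma C}=N_C$. Applying $\theta_0$ to
$\sum N_C\beta_C=0$ shows that all $\kappa_C$ have one value $\kappa$. Then
$\kappa(\beta_{\sigma C},\beta_{\sigma D})=(\beta_C,\beta_D)$, and summing over $C=D$ gives
$\kappa=1$. So $\sigma$ is an automorphism of $\Pi/\P$, and $y_{\sigma C}=\overline{y_C}$ on
$q_0+V$.

The components of the set $\{y\in\T_\P:y_{\sigma C}=\overline{y_C}\}$ are distinguished by the
signs $\varepsilon_C$ of $y_C$ on the classes fixed by $\sigma$. The only restriction on them is
\begin{equation}\label{eq:sign}
\prod_{\sigma C=C}\varepsilon_C^{N_C}=1 .
\end{equation}
Put $\varepsilon_C=1$ on the other classes. The component is then
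\[
\T(\P,\sigma,\varepsilon):\qquad y_C=\varepsilon_Ce^{-(\beta_C,\,q^++iq^-)},\qquad
q^\pm\in\h_\P\cap{\mathbb E},\quad\sigma q^\pm=\pm q^\pm .
\]
On it $\sigma\bar f=f$, so (\ref{eq:inv}) holds. Up to a constant, its Hamiltonian density is
\begin{equation}\label{eq:H}
{\cal H}^{\mathbb R}=\sum_\pm\pm\tfrac12\left[(p^\pm,p^\pm)
+(\partial_{x_1}q^\pm,\partial_{x_1}q^\pm)\right]
+\sum_C\varepsilon_CN_C\,e^{-(\beta_C,q^+)}\cos(\beta_C,q^-).
\end{equation}

An RHF arises from an involution of the variables $(q,p)$, possibly nonlinear, which preserves the
Poisson brackets and the Hamiltonian \cite{GKMV,GG}. Its composition with complex conjugation is an
antiholomorphic involution commuting with the flow, and the RHF is a component of the fixed set. It
is therefore a totally real pointwise reduction of dimension $2r$, so $\P$ is discrete. We call two
RHF equivalent if their images in $\T$ differ by an element of $\Gamma$. We have proved

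\begin{proposition}\label{p1}
The images in $\T$ of the maximally extended pointwise reductions are exactly
\begin{enumerate}
\item the components of $\T_\P$, where $\P$ is a folding;
\item the sets $\T(\P,\sigma,\varepsilon)$, where $\P$ is a folding, $\sigma$ is an automorphism of
$\Pi/\P$ with $\sigma^2=1$, and $\varepsilon$ satisfies (\ref{eq:sign}).
\end{enumerate}
The inequivalent RHF correspond bijectively to the $\Gamma$-orbits of pairs $(\sigma,\varepsilon)$
with $\P$ discrete.
\end{proposition}

\begin{remark}\rm
The orbits are easily counted. For ${\bf D}_r^{(1)}$, $r\ge5$, put $u=2^{r-3}$ and
$v=2^{\lfloor r/2\rfloor-1}$. The identity contributes $(5u+3v)/2$ forms, the exchange of one pair
of leaves $2u$, and the exchange of both pairs $(u+v)/2$. The reversal of the diagram contributes
$1$ for odd $r$ and $2$ for even $r$. The total is
\[
5\cdot2^{r-3}+2^{\lfloor r/2\rfloor}+\tfrac12\left(3+(-1)^r\right).
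\]
For ${\bf D}_4^{(1)}$, ${\bf E}_6^{(1)}$, ${\bf E}_7^{(1)}$ the totals are $6+4+2$, $20+4$ and
$80+4$. For ${\bf E}_8^{(1)}$, ${\bf F}_4^{(1)}$, ${\bf G}_2^{(1)}$ the group $\Gamma$ is trivial,
and there are $256$, $16$ and $4$ forms, all with positive kinetic energy. So the indefinite
Hamiltonians proposed for these three types in \cite{GGS} are not RHF in the present sense.
\end{remark}

\section{RHF of ATFT and foldings}

Every affine diagram is a quotient of a simply laced one \cite{OT}. By Remark \ref{r1} it suffices
to list the foldings of the latter; ${\bf A}_1^{(1)}$ has only the trivial ones. Let $s(i,C)$ be
the sum of the labels $n_j$ over the neighbours $j$ of $i$ that lie in $C$. Since
$\sum_j(\alpha_i,\alpha_j)n_j=0$, a partition is a folding exactly when $s(i,C)$, for $i\notin C$,
depends only on the class of $i$. We assume that there are at least two classes. Then:
\begin{itemize}
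\item[(i)] the distance to a given class is constant on each class, by induction on the distance;
\item[(ii)] no leaf lies in the class of its neighbour, since that class would have no outside
neighbours.
\end{itemize}

\subsection{From ${\bf A}_{h-1}^{(1)}$}

The nodes form the cycle $\Z/h$. The class of $i$ determines the unordered pair of classes of
$i\pm1$. Hence, if $i\sim j$, then either $i+k\sim j+k$ for all $k$, or $i+k\sim j-k$ for all $k$.
So every folding is the orbit partition of a subgroup of the dihedral group $\Gamma$.

\subsection{From ${\bf D}_r^{(1)}$}

For $r=4$ the centre is a class by (ii), and every partition of the leaves is an orbit partition.
Let $r\ge5$. The leaves $0,1$ are joined to the node $2$, and the leaves $r-1,r$ to the node $r-2$.

Identifying both pairs of leaves gives the path ${\bf D}_{r-1}^{(2)}$. This is also the quotient of
the cycle of length $h=2r-2$ by $k\mapsto1-k$. By Section 4.1, its foldings correspond to the
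divisors $d$ of $h$. Put $k(0)=1$, $k(r)=r-1$ and $k(j)=j$ otherwise. The resulting folding $\P_d$
of ${\bf D}_r^{(1)}$ is
\[
i\sim j\quad\Longleftrightarrow\quad k(i)\equiv k(j)\ \text{ or }\ k(i)\equiv1-k(j)\pmod d .
\]
It has one class for $d\le2$. For $d\ge3$ the quotient is ${\bf A}_{d-1}^{(2)}$ if $d$ is odd and
${\bf D}_{d/2}^{(2)}$ if $d$ is even, where ${\bf D}_2^{(2)}={\bf A}_1^{(1)}$.

In all other cases we may assume that $0,1,2$ lie in three different classes $A,B,C$, and that
$3\notin B$. Then $s(2,B)=1$. Only the nodes $2$ and $r-2$ can have an odd value of $s$, so
$C\subset\{2,r-2\}$.

Let $3\notin A$. If $C=\{2\}$, then by (i) only $r-1$ and $r$ can be identified. If $C=\{2,r-2\}$,
then $s(r-2,A)=s(r-2,B)=1$ puts one of the last two leaves in $A$ and the other in $B$. Induction
along the chain gives $k\sim r-k$, and (i) excludes further identifications. These are orbit
partitions.

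Let $3\in A$. Like the leaf $0$, each node of $A$ has $s(\cdot,C)=2$ and no neighbours outside
$A\cup C$. So all neighbours of $3$ other than $2$ lie in $A$, and $r\ge6$ by (ii). The node
$4\in A$ needs a neighbour in $C$, which forces $r=7$. Up to $\Gamma$, we obtain the folding
\begin{equation}\label{eq:D7}
\{0,3,4,6\},\quad\{2,5\},\quad\{1,7\}:\qquad{\bf D}_7^{(1)}\to{\bf G}_2^{(1)} .
\end{equation}

\subsection{From ${\bf E}_6^{(1)}$, ${\bf E}_7^{(1)}$ and ${\bf E}_8^{(1)}$}

Let $C$ be the class of a leaf with label $1$. The labels of the outside neighbours of any node of
$C$ add up to $2$. So each node of $C$ has exactly one neighbour outside $C$, and that neighbour has
label $2$. Inspection of the diagrams leaves the following cases.

For ${\bf E}_6^{(1)}$, each such $C$ consists of leaves. Two nodes with label $2$ are then
identified exactly when their leaves are, and we get an orbit partition. For ${\bf E}_8^{(1)}$, $C$
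is a single node. By (i) only the two far neighbours of the branch node could be identified. One of
them has a further neighbour and the other does not, so the folding is discrete.

For ${\bf E}_7^{(1)}$, the three nodes with labels $3,4,3$ lie either all outside $C$ or all in
$C$. In the first case (i) gives the discrete partition or the orbit partition. In the second case
the three nodes with label $2$ lie in one class $D$. They all have $s(\cdot,C)=4$, so both nodes
with label $1$ lie in $C$. This is the folding
\begin{equation}\label{eq:E7}
\{j:n_j\neq2\},\quad\{j:n_j=2\}:\qquad{\bf E}_7^{(1)}\to{\bf A}_2^{(2)} .
\end{equation}
Reading off also the coarsest partitions with at least two classes, we obtain

\begin{proposition}\label{p2}
The nontrivial foldings of the simply laced affine diagrams are, up to $\Gamma$, orbit partitions
of subgroups of $\Gamma$, the partitions $\P_d$ of ${\bf D}_r^{(1)}$, and (\ref{eq:D7}),
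(\ref{eq:E7}). The affine diagrams with no nontrivial folding are
\begin{equation}\label{eq:list}
{\bf A}_1^{(1)},\qquad{\bf A}_{p-1}^{(2)}\ \ (p\text{ an odd prime}),\qquad{\bf D}_4^{(3)},
\qquad{\bf E}_8^{(1)} .
\end{equation}
\end{proposition}

\subsection{Restricting and extending RHF}

Take an RHF $(\sigma,\varepsilon)$ and a folding $\P$. Let $\P'$ be the finest partition coarser
than both $\P$ and $\sigma\P$. The subspace $\h_{\P'}=\h_\P\cap\sigma\h_\P$ satisfies
(\ref{eq:inv}) with $q_0=0$, so $\P'$ is a folding. The involution $\sigma$ induces an automorphism
$\sigma'$ of $\Pi/\P'$. On the RHF we have $y_{\sigma j}=\overline{y_j}$, so the conditions
$y\in\T_\P$ and $y\in\T_{\P'}$ are equivalent there. This describes every restriction of an RHF.

Conversely, different classes give different functions $y_C$ on $\T(\P,\tau,\varepsilon)$. So this
connected set lies in an RHF of the original theory exactly when $\tau$ is induced by some
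$\sigma\in\Gamma$ with $\sigma^2=1$. We check this on the list above.
\begin{itemize}
\item For ${\bf A}_{h-1}^{(1)}$ the quotient is a path or a cycle of length $d\mid h$. Its
reflections are induced by reflections. The half-turn of a cycle of even length $d\ge4$ can only be
induced by the shift by $h/2$, and this happens exactly when $h/d$ is odd.
\item For $\P_d$ with even $d\ge4$, the reversal of the quotient is the shift of $k$ by $d/2$. The
reversal of ${\bf D}_r^{(1)}$ is the shift by $h/2$. Again $h/d$ must be odd.
\item The remaining nontrivial quotients have either no automorphism or only an exchange of two
classes of leaves, which is induced by an involution.
\end{itemize}

\begin{proposition}\label{p3}
For every affine diagram, the intersection of the RHF $(\sigma,\varepsilon)$ with $\T_\P$ is the
union of those $\T(\P',\sigma',\varepsilon')$ for which $\varepsilon'_C=\varepsilon_j$ whenever
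$j\in C$ and $\sigma j=j$.

For a simply laced diagram, every $\T(\P,\tau,\varepsilon)$ lies in an RHF, with exactly two series
of exceptions. They are the half-turn for ${\bf A}_{h-1}^{(1)}\to{\bf A}_{d-1}^{(1)}$ and the
reversal for ${\bf D}_r^{(1)}\to{\bf D}_{d/2}^{(2)}$, where $d\ge4$ is even and $2d$ divides $h$.
\end{proposition}

Let all signs be $+1$, and let $\P$ be the orbit partition of any subgroup of $\Gamma$ containing
$\sigma$. Then $\sigma'=1$, and on the component through $q=0$ the density (\ref{eq:H}) becomes
that of the real ATFT of $\Pi/\P$. The groups $\Z_2$ and $\Z_3$ give the Proposition of \cite{GG},
understood, as in its derivation, after restriction to the fixed subspace. Arbitrary subgroups give
the extension conjectured there, with the quotient taken by the composite automorphism.

The smallest exception of type ${\bf D}$ occurs for ${\bf D}_5^{(1)}$. Put $y_j=e^{i\phi}$ on the
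leaves and $y_j=e^{-i\phi}$ on the two inner nodes. With $(\alpha_j,\alpha_j)=2$ this gives
$\phi_{xt}=-4\sin\phi$, a real reduction that lies in no RHF of ${\bf D}_5^{(1)}$.

\section{Reductions by differential constraints}

We now add to (\ref{eq:ATFT}) an arbitrary irreducible system of algebraic differential equations
for the $y_j$. As usual, we describe it by its generic solution. Let $F\subset K$ be fields
containing $\C$, with commuting derivations $D_x,D_t$ that vanish on $\C$ and preserve $F$. The
coefficients of the constraints lie in $F$.
\begin{itemize}
\item In a \emph{complex differential reduction}, $K$ is generated over $F$ by a solution
$y\in\T(K)$ of (\ref{eq:ATFT}) and its derivatives.
\item In a \emph{real differential reduction}, $K$ is generated by $y$, $y^*$ and their
derivatives. Here $*$ is an antilinear involutive automorphism of $K$ that preserves $F$ and
commutes with $D_x,D_t$.
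\end{itemize}
The derivatives and the differential of $q$ are defined through $(\alpha_j,dq)=-dy_j/y_j$. In the
real case $(y,y^*)$ solves the ATFT of the doubled diagram $\Pi\sqcup\Pi$. Until Section 5.4 we
treat both cases together. Thus $q$, $\h$, $\g$, ${\cal B}$ denote the doubled objects in the real
case.

Let $L\subset K$ be generated over $F$ by the $y_j$ and their $t$-derivatives. The K\"ahler
differentials $\Omega=\Omega_{L/F}$ form a left module over ${\cal D}=L[D_t]$, generated by the
components of $dq$. Its rank $b$ is the $D_t$-differential transcendence degree of $L/F$
\cite{Joh}. The \emph{symbol} $W^t\subset L\otimes\h$ is the annihilator of the leading
coefficients $l_n$ of all relations $\sum_{s\le n}(l_s,D_t^sdq)=0$ in $\Omega$. In other words,
$W^t$ consists of the directions in which the high $t$-derivatives of $q$ remain free. A submodule
of a free ${\cal D}$-module has rank equal to the dimension of its space of leading coefficients,
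so $\dim W^t=b$. Exchanging $x$ and $t$ defines $W^x$ and $a=\dim W^x$. The numbers $a$ and $b$
count the arbitrary functions of $x$ and of $t$ in the general solution.

The idea is that each arbitrary function of $t$ produces vector fields tangent to the constraints
on the $x$-derivatives. These fields generate a Lie algebra, and a dimension count shows that it
has no room to grow.

\subsection{From arbitrary functions to vector fields}

Put $I=\sum n_jy_je_j$, $\Delta=\ad I$ and $\nabla=D_t+\Delta$. On $L\otimes{\cal B}$ consider the
derivation ${\sf D}=D_t\otimes1+Q_I$. By (\ref{eq:ATFT}), the substitution $v_s\mapsto D_x^sq$
intertwines ${\sf D}$ with $D_t$. Its kernel ${\cal J}$ is therefore ${\sf D}$-stable, and $K$ is
the field of fractions of $(L\otimes{\cal B})/{\cal J}$. Let
\[
\p=\{X\in L\otimes\n:\ Q_X{\cal J}\subset{\cal J}\}.
\]
This is a Lie algebra over $L$, and its elements induce derivations of $K$ that vanish on $L$. It
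is $\nabla$-stable, because $[{\sf D},Q_X]=Q_{\nabla X}$. The \emph{leading term} of $X$ will mean
its homogeneous component of highest degree. We claim:
\begin{equation}\label{eq:claim}
\text{for each }0\ne w\in W^t,\text{ some }\Delta^{n+1}w\text{ is the leading term of an element of }\p .
\end{equation}

The ring ${\cal D}$ is a left and right principal ideal domain. So
$\mathrm{Hom}_{\cal D}(\Omega,{\cal D})$ is a right module of rank $b$, and
$\varphi\mapsto\varphi(dq)$ embeds it in a free module. The leading coefficients of the
$\varphi(dq)$ thus form a space of dimension $b$. They are annihilated by all the $l_n$, so this
space is $W^t$. Choose $\varphi$ with $\varphi(dq)=\sum_{s\le n}w_sD_t^s$ and $w_n=w$.

For $g\in L$ write $\varphi(dg)=\sum_s\partial_s(g)D_t^s$. Each $\partial_s$ is a derivation of
$L$, and $\partial_s(g)=0$ for fixed $g$ and large $s$. The ${\cal D}$-linearity of $\varphi$ gives
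$[\partial_s,D_t]=\partial_{s-1}$, with $\partial_{-1}=0$. Also $\partial_sI=\Delta w_s$, where
$w_s=0$ for $s>n$. Letting $\partial_s$ act on the coefficients in $L\otimes{\cal B}$, we get
\[
Q_{\Delta w_s}=-[{\sf D},\partial_s]-\partial_{s-1}.
\]
Apply $(-\ad{\sf D})^s$ and sum over $0\le s\le M$. The sum telescopes, and for every $M\ge n$
\begin{equation}\label{eq:tel}
Q_X=(-\ad{\sf D})^{M+1}\partial_M,\qquad X=\sum_{s=0}^n(-\nabla)^s\Delta w_s .
\end{equation}
The elements of ${\cal J}$ of weight at most $k$ form a finite-dimensional ${\sf D}$-stable
$L$-space ${\cal J}_k$. For large $M$, the derivation $\partial_M$ annihilates all coefficients of
a basis of ${\cal J}_k$, and hence preserves ${\cal J}_k$. By (\ref{eq:tel}), so does $Q_X$. As $k$
is arbitrary, $X\in\p$. Its leading term is $(-1)^n\Delta^{n+1}w$, which proves (\ref{eq:claim}).

\subsection{A dimension count}

Let $\rho$ be the rank of $\p$ as a module over $L[\nabla]$. We show that $\rho\le a$.

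Consider first the complex case, and put $K_n=L(D_xq,\dots,D_x^nq)$. Suppose that $a'$ is an
integer with $\mathrm{trdeg}(K_n/L)\le a'n+O(1)$; for example, $a'=a$ has this property. By (B),
the map
\[
K\otimes(\g_1\oplus\dots\oplus\g_n)\to K\otimes\h^n,\qquad
X\mapsto(Q_Xv_1,\dots,Q_Xv_n)\big|_{v_s=D_x^sq},
\]
is block triangular with surjective diagonal blocks. By (A) and (\ref{eq:delta}), its kernel has
dimension $\delta n+O(1)$. Applying powers of $\nabla$ to $\rho$ independent elements of $\p$, we
obtain $\rho n-O(1)$ linearly independent elements of degree at most $n$. They induce derivations
over $L$, so their images span at most $\mathrm{trdeg}(K_n/L)$ dimensions. Hence
$\rho\le a'+\delta$. Both $\rho$ and $a'$ are integers and $\delta<1$, so
\begin{equation}\label{eq:count}
\rho\le a' .
\end{equation}

In the real case we apply this count to one copy of $\n$ at a time. Write $a=a_1+a_2$. Here $a_1$
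is the $D_x$-differential transcendence degree of $y$ over $F$, and $a_2$ is that of $y^*$ over the
field generated by $F$, $y$ and the $x$-derivatives of $y$. The projection of $\p$ to the first
copy has rank at most $a_1$, by the same count. The kernel of this projection induces derivations
that vanish on $L$ and on all $x$-derivatives of $y$. So it has rank at most $a_2$. Rank is
additive, and again $\rho\le a$.

\subsection{The algebra of leading terms}

The leading terms of elements of $\p$, together with zero, span a graded $\Delta$-stable subalgebra
$U\subset L\otimes\n$. The spaces $\{w\in L\otimes\h:\Delta^nw\in U_n\}$ increase with $n$. So they
equal one space $W$ for all $n\ge n_0$. If $\Delta^nw+Z\in U_n$ with $Z\in\a_n$, then
$\Delta^{n+1}w\in U_{n+1}$, and so $w\in W$. Thus
\begin{equation}\label{eq:U}
\Delta^nW\subset U_n\subset\Delta^nW+\a_n\qquad(n\ge n_0).
\end{equation}
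By (\ref{eq:claim}), $W^t\subset W$. Elements of $\p$ with linearly independent leading terms in
$\Delta^{n_0}W$ are independent over $L[\nabla]$. Therefore
\[
b\le\dim W\le\rho\le a .
\]
The roles of $x$ and $t$ are symmetric, so also $a\le b$. Hence $a=b$ and $W=W^t$.

Next we remove the restriction $n\ge n_0$. For integers $k_1,\dots,k_s$ define a multilinear map on
$L\otimes\h$ by
\[
B_{k_1\dots k_s}(w_1,\dots,w_s)=\Delta^{-k_1-\dots-k_s}\,\mathrm{pr}_\m
[\Delta^{k_1}w_1,[\Delta^{k_2}w_2,\dots,\Delta^{k_s}w_s]\dots].
\]
By (\ref{eq:U}), it maps $W^s$ to $W$ when all $k_i\ge n_0$. The operator $S=R^{-1}\Delta^{\nu h}$
is invertible on $L\otimes\h$. Raising $k_i$ by $\nu h$ replaces $B$ by
$S^{-1}B(\dots,Sw_i,\dots)$. This is an invertible linear operation $T$ on a finite-dimensional
space of multilinear maps. If $T^kB$ lies in a subspace for all large $k$, then it does so for all
$k\in\Z$, by the Cayley--Hamilton theorem. Treating one index at a time, we see that every
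$B_{k_1\dots k_s}$ maps $W^s$ to $W$. So the Lie algebra $\s$ generated by all $\Delta^nW$,
$n\in\Z$, satisfies
\begin{equation}\label{eq:s}
\Delta^nW\subset\s_n\subset\Delta^nW+\a_n\quad(n\in\Z),\qquad\s_0=W .
\end{equation}

\subsection{From the algebra to the diagram}

We identify both $L\otimes\g_1$ and $L\otimes\g_{-1}$ with $L$-valued functions on the nodes, by
$\phi\mapsto\sum\phi_jn_jy_je_j$ and $c\mapsto\sum c_j(n_jy_j)^{-1}f_j$. Then $I$ is the constant
function $\one$, and for $w\in L\otimes\h$
\[
[w,\phi]=w\phi\ \ \text{(pointwise product)},\qquad\Delta w=-w,\qquad
[\phi,c]=\sum_j\phi_jc_j\alpha_j .
\]
The space $\a_1$ consists of the functions constant on each copy of $\Pi$. The space $\m_{-1}$ is
its orthogonal, and consists of the functions with zero sum on each copy. We write $\one_C$ for the
indicator function of $C$, and ${\bf n}=(n_j)$. The case $W=0$ corresponds to the one-class
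partition, so let $W\neq0$.

\smallskip
\noindent\emph{The complex case.} By (\ref{eq:s}), $W\cdot W\subset\s_1\subset W+L\one$. So
$W+L\one$ is a unital subalgebra of $L^\Pi$. It therefore consists of the functions constant on the
classes of a partition $\P$, and $W=L\otimes\h_\P$. The real vector $w^C=\one_C-(N_C/h)\one\in W$
vanishes at no node. Since $\s_1$ contains it and is stable under multiplication by $W$, it
contains the indicator of every class.

The space $E=\{c:\sum c_j\alpha_j\in W\}=\Delta^{-1}W\oplus L{\bf n}$ has dimension $m+1$. For
$c\in\Delta^{-1}W$ we have $[\one_C,c]\in\s_0=W$, that is, $\one_Cc\in E$. Take $c=\Delta^{-1}w^C$.
Then $\sum_jc_j=0$, and so
\[
\sum_{j\in C}c_j=\sum_jc_jw^C_j=(w^C,w^C)\neq0 .
\]
Thus $E$ contains a nonzero function supported on each class, and these $m+1$ functions form a
basis. Since ${\bf n}\in E$, every $\one_C{\bf n}$ lies in $E$. This says that
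$\beta_C\in\h_\P$, so $\P$ is a folding. Note that the $\one_C{\bf n}$ form a basis of $E$.

\smallskip
\noindent\emph{The real case.} The projections of $W$ to the two copies of $\h$ also satisfy
(\ref{eq:s}). So they come from foldings. The involution $*$ shows that $W$ is invariant under
$(w,w')\mapsto(w'^*,w^*)$. Hence both projections equal $L\otimes\h_\P$ for one folding $\P$, and
$m\ge1$.

Divide $\Pi\sqcup\Pi$ into blocks, putting two nodes together when all elements of $W$ agree on
them. A block is either a class in one copy, or a union of one class from each copy. Multiplication
by $W$ preserves $\s_1$, and $W$ vanishes identically on no block. So $\s_1$ is a module over the
functions constant on blocks, and contains the indicator of every block.

Suppose that some block is a single class $C$, say in the first copy. Then
$(\one_C,0)\in W+\a_1$, so $(w^C,0)\in W$. Multiplying by the indicators of blocks gives
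$(\one_D,0)\in\s_1$, and hence $(w^D,0)\in W$, for all $D$. Therefore
$W=L\otimes(\h_\P\oplus\h_\P)$.

Otherwise the blocks are $C\sqcup\sigma C$ for a permutation $\sigma$ of the classes. Then $W$ is
the graph $\{(w,\sigma w)\}$, where $(\sigma w)(\sigma C)=w(C)$, and the symmetry under $*$ gives
$\sigma^2=1$. Take the bracket of the indicator of $C\sqcup\sigma C$ with
$\Delta^{-1}(w^C,\sigma w^C)$. By the description of $E$ above, the result is a nonzero multiple of
a vector $(\beta_C,\kappa_C\beta_{\sigma C})$. It lies in $\s_0=W$, so
$\sigma\beta_C=\kappa_C\beta_{\sigma C}$. Evaluating on $\sigma D$ gives
\[
(\beta_D,\beta_C)=\kappa_C(\beta_{\sigma D},\beta_{\sigma C}).
\]
So $\sigma$ preserves the Cartan integers, and is an automorphism of $\Pi/\P$.

\smallskip
The same arguments apply to $W^x$. Omitting extensions of scalars, we have proved

\begin{proposition}\label{p4}
Consider any affine type and any coefficient field $F$. Every differential reduction has $a=b$.
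\begin{enumerate}
\item For a complex reduction, each of the symbols $W^x$, $W^t$ equals $\h_\P$ for some folding
$\P$.
\item For a real reduction, each of them equals either $\h_\P\oplus\h_\P$ or
$\{(w,\sigma w):w\in\h_\P\}$. Here $\P$ is a folding and $\sigma$ is an automorphism of $\Pi/\P$
with $\sigma^2=1$.
\end{enumerate}
Thus the symbols of differential reductions of any order are exactly those of the pointwise
reductions of Proposition \ref{p1}.
\end{proposition}

For a diagram in (\ref{eq:list}), a complex reduction has $a=b=0$ or $a=b=r$. In the first case
$K/F$ has finite transcendence degree. In the second case there is no relation among the
$t$-derivatives. Suppose that the components of some $D_x^nq$ were algebraically dependent over
$K_{n-1}$, where $K_0=L$. Since $D_xK_{n-1}\subset K_n$, differentiating the relation would give one
for every larger $n$. Then (\ref{eq:count}) would hold with $a'=r-1$, contradicting $\rho=r$. So
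there is no constraint at all. On the other hand, a nontrivial folding is a proper reduction with
$a>0$. This gives

\begin{proposition}\label{p5}
The diagrams (\ref{eq:list}) are exactly those for which every proper complex differential
reduction has finite transcendence degree, that is, a finite-dimensional family of solutions.
\end{proposition}

\begin{remark}\rm
The two symbols can differ, so a differential reduction need not lie in a pointwise one with the
same symbols. For ${\bf A}_1^{(1)}$, the field $u=\log y_0=\phi+i\chi$ obeys $u_{xt}=-4\sinh u$.
The classical B\"acklund transformation, taken between $u$ and $\bar u$, reads
\[
\phi_t=2\sin\chi,\qquad\chi_x=-2\sinh\phi .
\]
These equations imply the field equation and define a real reduction with $a=b=1$. Its symbol $W^x$
is that of the sinh-Gordon form, while $W^t$ is that of the sine-Gordon form.
\end{remark}

\section{Conclusions}

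The pointwise reductions of a complexified ATFT are described by a folding, an involution of the
folded diagram and a choice of signs. An RHF always restricts to RHF of folded theories. For simply
laced diagrams, the converse fails in exactly two series. Differential constraints of higher order
have the same symbols as the pointwise reductions, and always leave equally many arbitrary
functions of $x$ and of $t$.

Some questions remain open.
\begin{itemize}
\item Proposition \ref{p4} determines the symbols but not the lower-order terms. Is every
differential reduction with $a>0$ obtained from a pointwise one by B\"acklund transformations?
\item Which pairs $(W^x,W^t)$ of equal dimension occur?
\item Section 5 uses that the constraints are algebraic. Does its conclusion hold for analytic
constraints?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{MOP} A.V. Mikhailov, M.A. Olshanetsky, A.M. Perelomov, Two-dimensional generalized Toda
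lattice, Commun. Math. Phys. {\bf 79} (1981) 473.
\bibitem{DS} V.G. Drinfeld, V.V. Sokolov, Lie algebras and equations of Korteweg--de Vries type,
J. Sov. Math. {\bf 30} (1985) 1975.
\bibitem{OT} D.I. Olive, N. Turok, The symmetries of Dynkin diagrams and the reduction of Toda
field equations, Nucl. Phys. B {\bf 215} (1983) 470.
\bibitem{Sas} R. Sasaki, Nucl. Phys. B {\bf 383} (1992) 291.
\bibitem{KS} S.P. Khastgir, R. Sasaki, Non-canonical folding of Dynkin diagrams and reduction of
affine Toda theories, hep-th/9512158.
\bibitem{Ev} J.M. Evans, Complex Toda theories and twisted reality conditions, Nucl. Phys. B
{\bf 390} (1993) 225.
\bibitem{EM} J.M. Evans, J.O. Madsen, On the classification of real forms of non-abelian Toda
theories and W-algebras, hep-th/9802201.
\bibitem{GKMV} V.S. Gerdjikov, A. Kyuldjiev, G. Marmo, G. Vilasi, Real Hamiltonian forms of
Hamiltonian systems, Eur. Phys. J. B {\bf 38} (2004) 635.
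\bibitem{GG05} V.S. Gerdjikov, G.G. Grahovski, On reductions and real Hamiltonian forms of affine
Toda field theories, nlin/0602042.
\bibitem{GGS} V.S. Gerdjikov, G.G. Grahovski, A.A. Stefanov, Real Hamiltonian forms of affine Toda
field theories: spectral aspects, arXiv:2205.03844.
\bibitem{KY} Y. Kodama, J. Ye, Toda hierarchy with indefinite metric, Physica D {\bf 91} (1996) 321.
\bibitem{CT} E. Carberry, K. Turner, Toda frames, harmonic maps and extended Dynkin diagrams,
arXiv:1111.4028.
\bibitem{McI} I. McIntosh, The geometric Toda equations for noncompact symmetric spaces,
arXiv:2406.02323.
\bibitem{GG} V.S. Gerdjikov, G.G. Grahovski, On affine Toda field theories related to ${\bf D}_r$
algebras and their real Hamiltonian forms, arXiv:2401.18027.
\bibitem{NSS} J.M. Neuberger, N. Sieben, J.W. Swift, Invariant synchrony subspaces of sets of
matrices, arXiv:1908.05797.
\bibitem{Kac} V.G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press,
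1990.
\bibitem{FF} B. Feigin, E. Frenkel, Kac--Moody groups and integrability of soliton equations,
Invent. Math. {\bf 120} (1995) 379; hep-th/9311171.
\bibitem{LSS} A.N. Leznov, V.G. Smirnov, A.B. Shabat, The group of internal symmetries and the
conditions of integrability of two-dimensional dynamical systems, Theor. Math. Phys. {\bf 51}
(1982) 322.
\bibitem{Joh} J. Johnson, K\"ahler differentials and differential algebra, Ann. of Math. {\bf 89}
(1969) 92.
\end{thebibliography}

\end{document}
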